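# Quasi-Exponential Gauge Protection with Bounded Single-Body Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear gauge protection stabilizes Gauss's law in a quantum simulator by single-body fields of strength $V$. Its nearly exponential lifetime has so far required coefficients that grow exponentially with the volume, while periodic coefficients guarantee only a power of $V$. We show that this growth is unnecessary if the couplings, together with the errors they carry, are pulsed layer by layer. The protection stays static, and the time-averaged Hamiltonian is unchanged. For pulses of length $T$, a fixed periodic sequence keeps the gauge violation caused by errors of strength $\lambda$ at order $\lambda^2/V^2$ for a time $\exp[cVT/\ln(VT)]$. The bound holds in every superselection sector, volume, and dimension, and its exponent is optimal up to logarithms for this error class. For the one-dimensional $\mathrm U(1)$ quantum link model, the sequence $-1,2,-1,2,\ldots$ suffices. A logarithmic slowdown extends the protection to all times. We also treat errors that cannot be switched off, local pseudogenerators, and the Bose–Hubbard simulator.

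## I. Introduction

Synthetic quantum matter now hosts lattice gauge theories (LGTs) on dozens of sites [1,2]. When both matter and electric fields are kept as physical degrees of freedom, the hardware does not enforce Gauss's law, and coherent imperfections gradually create background charges.

Two energetic remedies are in use. The first is a penalty quadratic in the gauge generators $\hat G_j$ [3], which requires tuned interactions. The second is *linear gauge protection* [4], reviewed by Halimeh and Hauke in Ref. [1], which adds only the single-body term $V\sum_jc_j\hat G_j$. If the integers $c_j$ are *compliant*, meaning that they separate the target sector from all others, the Gauge-Protection Theorem [4,5] gives a lifetime $\exp(cV/\ln^3V)$. Such sequences grow exponentially with the volume, so the theorem says nothing about large systems with bounded fields. For periodic sequences, Ref. [1] reports an analytic guarantee linear in $V$, together with favorable numerics [6].

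Other approaches have not closed this gap. Sharper prethermalization theorems concern finitely many global charges [7,8]. Interleaved gauge transformations and Floquet echoes give algebraic gains [9–12]. Bounded nonresonant fields give superpolynomial times [13,14], of the form $\exp[c(\ln V)^{1+1/d}]$ in $d$ dimensions in Ref. [14].

In this article, we obtain a quasi-exponential lifetime for all the local conservation laws from a fixed periodic sequence. The additional resource is the ability to switch couplings on and off. At any instant the lattice then consists of small disconnected blocks, and the sequence needs to be compliant only on one block at a time. The errors are unknown. Single-site errors may act permanently, but the quasi-exponential bound requires multisite errors to be switched with the couplings. For permanent multisite errors we prove a separate, power-law bound.

Several ingredients have a history. Layered gauge-invariant evolution is standard in digital simulation [15], and suppressing errors inside a gate is the idea behind dynamically corrected gates [16]. Our main estimate is a version of the superadiabatic iteration of Berry, Nenciu, and Joye and Pfister [17], built on Kato's generator [18]. Nearly exponential leakage bounds for a single sweep appear in Ref. [19], and double-exponential tapers are familiar from quadrature [20]. Our contribution is the protection scheme and its volume-independent guarantees.

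Section II fixes the setting, and Sec. III states and proves the main result. Section IV treats the emergent dynamics and the limits of the method. Applications follow in Sec. V, and Sec. VI concludes.

## II. Setting

We call the matter sites and links of a $d$-dimensional lattice *cells* $x$. Each has a finite-dimensional Hilbert space. The generators are sums of single-cell terms,

$$\hat G_j=\sum_x\hat\gamma_{j,x},\tag{1}$$

where $x$ runs over the cells at vertex $j$. The $\hat\gamma_{j,x}$ are uniformly bounded, diagonal in one product basis, and have integer eigenvalue differences. The joint eigenspaces of the $\hat G_j$ are the superselection sectors, with projectors $\hat{\mathcal P}_{\mathbf g}$.

The ideal Hamiltonian $\hat H_0$ is a sum of finite-range terms, each commuting with all $\hat G_j$. The error $\lambda\hat H_1$ has finite range and is otherwise arbitrary. The protection is $V\hat H_G=V\sum_jc_j\hat G_j$ with integer $c_j$. For an initial state in a sector $\mathbf g$, the gauge violation on $L$ vertices is

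$$\varepsilon(t)=\frac1{Lt}\int_0^tds\sum_j\langle\psi(s)|(\hat G_j-g_j)^2|\psi(s)\rangle.\tag{2}$$

Our main example is the spin-$S$ quantum link model (QLM),

$$\hat H_0=\sum_j\Big[J\big(\hat\sigma_j^-\hat s_{j,j+1}^+\hat\sigma_{j+1}^-+\text{H.c.}\big)+\mu\hat n_j+\chi(\hat s^z_{j,j+1})^2\Big],$$

$$\hat G_j=(-1)^j\big(\hat s^z_{j-1,j}+\hat s^z_{j,j+1}+\hat n_j\big),\qquad\hat n_j=(\hat\sigma_j^z+1)/2.\tag{3}$$

With static couplings, the linear timescale for $c_j=(-1)^j$ is a real limitation. Take $\hat H_0=0$ and $\hat H_1=\sum_j(\hat\sigma_j^-\hat\sigma_{j+1}^-+\text{H.c.})$ on the infinite chain. Flipping the even matter spins gives a hopping model with one-particle bands $\pm(V^2+4\lambda^2\cos^2k)^{1/2}$. As $V\to\infty$ at fixed $\lambda^2t/V$, the return probability of a localized particle tends to $J_0^2(\lambda^2t/V)$, where $J_0$ is the Bessel function. The links are frozen, so $\hat G_j$ has changed by one unit at $t\approx2.4V/\lambda^2$.

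## III. Pulsed linear gauge protection

### A. In terms of the local generator

**Layers.** Choose $M$ partitions $\mathcal B_0,\ldots,\mathcal B_{M-1}$ of the cells into blocks of bounded diameter, such that every coupling lies inside a block of some partition. Then

$$\hat H_0+\lambda\hat H_1=\sum_x\hat k_x+\sum_{a=0}^{M-1}\sum_{B\in\mathcal B_a}\hat h_B.\tag{4}$$

This is always possible with $M=d+1$. For terms of range $r$, tile space by cubes of side $(d+1)r$, and shift the tiling by $ar(1,\ldots,1)$. In each coordinate direction at most one of these tilings cuts a given term, so some tiling leaves it intact.

Split $\hat k_x=\hat k_x^0+\lambda\hat k_x^1$ and $\hat h_B=\hat h_B^0+\lambda\hat h_B^1$ into ideal and erroneous parts. We normalize $\lambda$ and define a local energy scale $\Lambda$ so that, in every block,

$$\sum_{x\in B}\|\hat k_x^1\|+2M\|\hat h_B^1\|\le1,\qquad\sum_{x\in B}\|\hat k_x^0\|+2M\|\hat h_B^0\|\le\Lambda-\lambda.\tag{5}$$

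**Local compliance.** For a set $B$ of cells, let

$$\hat G_j^B=\sum_{x\in B}\hat\gamma_{j,x},\qquad\hat N_B=\sum_jc_j\hat G_j^B=\sum_\nu\nu\hat P^B_\nu,$$

where the last expression is the spectral decomposition. Distinct levels $\nu$ differ by at least one. We call the sequence *compliant on $B$* if the level determines all the partial charges:

$$\hat G_j^B=\sum_\nu g_j^B(\nu)\hat P_\nu^B\quad\text{for all }j.\tag{6}$$

Subsets of $B$ inherit this property, as one sees by fixing the configuration of the remaining cells.

A bounded periodic sequence compliant on all blocks always exists. Let the integer $D$ bound the spectral width of each $\hat G_j$. Color the vertices periodically so that those whose generators meet a common block have different colors, and set $c_j=(D+1)^{\mathrm{color}(j)}$. A vanishing combination of distinct powers of $D+1$ with integer coefficients in $[-D,D]$ is trivial, which gives Eq. (6). On a torus, we take side lengths that are multiples of the periods.

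Let $R$ bound the number of levels of $\hat N_B$, and put

$$\Gamma=\max_{j,a}\sum_{B\in\mathcal B_a}\sum_\nu|g_j^B(\nu)|.$$

Neither constant depends on the volume or on $V$.

**Pulses.** Divide time into slots of length $T$, and activate the layers cyclically. At time $s\in[0,T)$ within a slot of layer $a$, the Hamiltonian is

$$\hat H=V\hat H_G+\sum_x\hat k_x+f(s)\sum_{B\in\mathcal B_a}\hat h_B,\tag{7}$$

with the envelope

$$f(s)=f_0\exp\!\big[-4n\big(e^{-s/w}+e^{-(T-s)/w}\big)\big],\qquad w=\frac{64Rn}{V}.\tag{8}$$

Here $n$ is the largest integer satisfying

$$256R\,n\ln(4en)\le VT,\tag{9}$$

so that $n\sim VT/[256R\ln(VT)]$. We fix $f_0$ by $\int_0^Tf=MT$. The cycle average of Eq. (7) is then exactly $\hat H_0+\lambda\hat H_1+V\hat H_G$. We will see that $f\le2M$, so the peak couplings do not grow with $V$.

**Theorem 1.** *Let the sequence be compliant on every block, and assume $V\ge8\Lambda$ and $n\ge1$. For every $j$ and $t\ge0$, the propagator $\hat{\mathcal U}(t)$ of Eq. (7) obeys*

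$$\big\|\hat{\mathcal U}^\dagger(t)\hat G_j\hat{\mathcal U}(t)-\hat G_j\big\|\le\Gamma\Big(\frac{32\lambda}V+\frac{\eta t}T\Big),\qquad\eta=4(1+\lambda T)2^{-n}.\tag{10}$$

*The same bound holds if the $\hat h_B$ change arbitrarily from slot to slot, subject to Eq. (5).*

For a state $|\psi_0\rangle$ in any sector, each expectation value in Eq. (2) equals $\|(\hat{\mathcal U}^\dagger\hat G_j\hat{\mathcal U}-\hat G_j)\psi_0\|^2$. Therefore

$$\varepsilon(t)\le\Big(\frac{64\Gamma\lambda}{V}\Big)^2\qquad\text{for}\qquad t\le t_*=\frac{8\lambda T}{1+\lambda T}\,\frac{2^n}{V}.\tag{11}$$

At fixed $\lambda$ and $T$, the lifetime $t_*$ grows as $\exp[\Theta(VT/\ln VT)]$.

For the QLM we take $M=2$. The blocks are the even or the odd bonds, each consisting of a link and its two matter sites, together with the remaining idle links. Choose

$$c_j=-1\ \ (j\text{ odd}),\qquad c_j=2\ \ (j\text{ even}).\tag{12}$$

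On a bond, $\hat N_B=\hat n_{\rm odd}+2\hat n_{\rm even}+3\hat s^z$. The residue of $\nu+3S$ modulo three fixes $n_{\rm odd}-n_{\rm even}\in\{0,\pm1\}$. The level then fixes both $n_{\rm even}+s^z$ and $n_{\rm odd}+s^z$. On an idle link, $\hat N_B=3\hat s^z$. Thus Eq. (12) protects against all errors supported on single bonds, for every $S$.

For the errors $\hat\sigma_j^-\hat\sigma_{j+1}^-+\text{H.c.}$ and $\hat s^x_{j,j+1}$ considered in Ref. [1], even $c_j=(-1)^j$ suffices once the former is pulsed. Each partial charge is then a linear combination of $\hat N_B$ and $\hat n_j-\hat n_{j+1}$. The latter commutes with the block Hamiltonian, so the proof below applies with only $\hat N_B$ dressed.

### B. Derivation

We construct a dressed generator that stays close to $\hat G_j$, is almost conserved during a pulse, and barely jumps when the blocks change.

**The envelope.** Integrating $e^{-y}\ge1-y$ over $w\ln4n\le s\le T-w\ln4n$ and using Eq. (9) gives

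$$\int_0^Tf\ge f_0\big[T-2w\ln(4en)\big]\ge f_0T/2.$$

Hence $f_0\le2M$. The function $f$ is entire and symmetric about $T/2$. Since $\cos1>1/2$, on the strip $|\mathrm{Im}\,z|\le w$ it satisfies $|f(z)|\le f_0\exp(-2ne^{-\mathrm{Re}\,z/w})$. Using $2/e>\ln2$, we obtain

$$|f(z)|\le\begin{cases}2M,&|\mathrm{Im}\,z|\le w,\\2M\,2^{-n},&|z|\le w\ \text{ or }\ |z-T|\le w.\end{cases}\tag{13}$$

**Dressed projectors.** We drop the block label where no confusion arises. For any operator $\hat X$ on the block with $\|\hat X\|\le V/4$, define

$$\Pi_\nu(\hat X)=\frac1{2\pi i}\oint_{|E-V\nu|=V/2}(E-V\hat N-\hat X)^{-1}dE.$$

These are mutually annihilating projections that sum to the identity, commute with $V\hat N+\hat X$, and depend holomorphically on $\hat X$. They equal $\hat P_\nu$ if $[\hat X,\hat N]=0$. The resolvent has norm at most $4/V$ on the contour, so

$$\|\Pi_\nu(\hat X)\|\le2,\qquad\|\Pi_\nu(\hat X)-\Pi_\nu(\hat X')\|\le\frac8V\|\hat X-\hat X'\|.\tag{14}$$

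Suppose $B$ is a disjoint union of sets $B_i$ and $\hat X=\sum_i\hat X_i$, where $\hat X_i$ acts on $B_i$ and $\|\hat X_i\|\le V/4$. Then

$$\Pi_\nu^B(\hat X)=\sum_{\nu_1+\nu_2+\cdots=\nu}\ \prod_i\Pi_{\nu_i}^{B_i}(\hat X_i).\tag{15}$$

To see this, replace $\hat X$ by $\sigma\hat X$. For small $\sigma$, each product projects onto an invariant subspace with spectrum near $V\sum_i\nu_i$, which proves the identity. Analyticity extends it to $\sigma=1$. Because $g_j^B(\sum_i\nu_i)=\sum_ig_j^{B_i}(\nu_i)$, it follows that

$$\sum_\nu g_j^B(\nu)\Pi_\nu^B(\hat X)=\sum_i\sum_\nu g_j^{B_i}(\nu)\Pi_\nu^{B_i}(\hat X_i).\tag{16}$$

**Lemma.** *Let $\hat K(z)$ be entire, with $\|\hat K(z)\|\le V/8$ for $|\mathrm{Im}\,z|\le w$. There are smooth projections $\tilde P_\nu(s)=\Pi_\nu(\hat K(s)-\hat A(s))$, $s\in\mathbb R$, with the following properties.*

*(i) Suppose constant operators $\hat Q_\nu$ satisfy $\|\Pi_\nu(\hat K(z))-\hat Q_\nu\|\le\alpha\le1$ for all $\nu$ and all $|z-s|\le w$. Then, at $s$,*

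$$\|\tilde P_\nu-\hat Q_\nu\|\le2\alpha,\qquad\big\|\partial_s\tilde P_\nu+i[V\hat N+\hat K,\tilde P_\nu]\big\|\le2^{-n-1}V\alpha.\tag{17}$$

*(ii) If $\hat K$ is a sum of two such functions acting on disjoint sets, then $\hat A$ is the sum of the operators constructed for each set.*

*Proof.* Starting from $\hat A_0=0$, define

$$\hat P_{\nu,m}=\Pi_\nu(\hat K-\hat A_m),\qquad\hat A_{m+1}=i\sum_\nu(\partial\hat P_{\nu,m})\hat P_{\nu,m}.\tag{18}$$

Differentiating $\hat P_{\nu,m}^2=\hat P_{\nu,m}$ and $\sum_\nu\hat P_{\nu,m}=1$ gives

$$\partial\hat P_{\nu,m}=-i[\hat A_{m+1},\hat P_{\nu,m}],\qquad\hat P_{\nu,m}\hat A_{m+1}\hat P_{\nu,m}=0.\tag{19}$$

Since $\hat P_{\nu,m}$ commutes with $V\hat N+\hat K-\hat A_m$, we find

$$\partial\hat P_{\nu,m}+i[V\hat N+\hat K,\hat P_{\nu,m}]=-i[\hat A_{m+1}-\hat A_m,\hat P_{\nu,m}].\tag{20}$$

Put $\rho=w/n=64R/V$ and $\hat P_{\nu,-1}=\hat Q_\nu$. Let $\mathcal D_m$ be the closed disk of radius $w-m\rho$ about $s$. We claim that for $0\le m\le n$ the iterates are holomorphic near $\mathcal D_m$, and that on this disk

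$$\|\hat A_m\|\le V/8,\qquad\|\hat P_{\nu,m}-\hat P_{\nu,m-1}\|\le2^{-m}\alpha.\tag{21}$$

For $m=0$ this is the hypothesis. For the inductive step, write

$$\hat A_{m+1}-\hat A_m=i\sum_\nu\Big\{\big[\partial(\hat P_{\nu,m}-\hat P_{\nu,m-1})\big]\hat P_{\nu,m}+(\partial\hat P_{\nu,m-1})(\hat P_{\nu,m}-\hat P_{\nu,m-1})\Big\}.$$

On $\mathcal D_{m+1}$, Cauchy's estimate bounds the two derivatives by $2^{-m}\alpha/\rho$ and $2/\rho$. Thus

$$\|\hat A_{m+1}-\hat A_m\|\le\frac{4R}\rho2^{-m}\alpha=\frac{V}{16}2^{-m}\alpha.\tag{22}$$

Summing the increments gives $\|\hat A_{m+1}\|\le V/8$, so $\hat P_{\nu,m+1}$ is defined. Equations (14) and (22) then give the second bound in Eq. (21).

Set $\hat A=\hat A_{n-1}$. Equations (20)–(22) yield Eq. (17). The recursion (18) does not involve $\hat Q_\nu$, and the choice $\hat Q_\nu=\hat P_\nu$, $\alpha=1$ is always admissible. Hence one construction serves for all $s$ and all $\hat Q_\nu$.

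For (ii), note that Eq. (19) determines $\hat A_{m+1}$ uniquely: the difference of two solutions is block diagonal and has zero diagonal blocks. If $\hat A_m$ is additive, Eq. (15) shows that the sum of the two separate generators satisfies both conditions in Eq. (19). Additivity follows by induction. ∎

*Proof of Theorem 1.* Within a slot, Eq. (7) is a sum over disjoint blocks of $V\hat N_B+\hat K_B(s)$, where

$$\hat K_B(z)=\hat k_B+f(z)\hat h_B,\qquad\hat k_B=\sum_{x\in B}\hat k_x.$$

Equations (5) and (13) give $\|\hat K_B\|\le\Lambda\le V/8$ on the strip. Apply the lemma to each block and define

$$\tilde G_j=\sum_{B\in\mathcal B_a}\sum_\nu g_j^B(\nu)\tilde P_\nu^B.$$

On the strip, $\hat K_B$ is within $\lambda$ of its ideal part, which commutes with $\hat N_B$. We may therefore use $\hat Q_\nu=\hat P^B_\nu$ and $\alpha=8\lambda/V$. Throughout the slot,

$$\|\tilde G_j-\hat G_j\|\le\frac{16\Gamma\lambda}V,\qquad\big\|\partial_t\tilde G_j+i[\hat H,\tilde G_j]\big\|\le4\Gamma\lambda2^{-n}.\tag{23}$$

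At $s=0$ and $s=T$, Eq. (13) also permits $\hat Q_\nu=\Pi_\nu^B(\hat k_B)$ and $\alpha=2^{-n}$. By Eq. (16), $\tilde G_j$ is there within $2\Gamma2^{-n}$ of

$$\bar G_j=\sum_x\sum_\nu g_j^{\{x\}}(\nu)\,\Pi_\nu^{\{x\}}(\hat k_x).$$

This operator is the same for every partition. Hence $\tilde G_j$ jumps by at most $4\Gamma2^{-n}$ between slots.

Up to time $t$ there are at most $t/T$ jumps. Adding them to the drift in Eq. (23) shows that $\hat{\mathcal U}^\dagger\tilde G_j\hat{\mathcal U}$ changes by at most $\Gamma\eta t/T$. Replacing $\tilde G_j$ by $\hat G_j$ at the initial and final times costs $32\Gamma\lambda/V$. No relation between the $\hat h_B$ of different slots was used. ∎

### C. In terms of a local pseudogenerator

The $\mathbb Z_2$ chain has couplings $\hat b_j^\dagger\hat\tau^z_{j,j+1}\hat b_{j+1}+\text{H.c.}$ and three-body generators $\hat G_j=(-1)^{\hat n_j}\hat\tau^x_{j-1,j}\hat\tau^x_{j,j+1}$. It can be protected by $V\sum_jc_j\hat W_j$, with the pseudogenerator [21]

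$$\hat W_j=\hat\tau^x_{j-1,j}\hat\tau^x_{j,j+1}+2g_j^{\rm tar}\hat n_j.$$

Let $c_j$ alternate between $1$ and $3$, and pulse even and odd bonds in turn. Errors on active bonds are arbitrary. Here we require the permanent single-cell terms to be diagonal in $\hat n$ and $\hat\tau^x$.

For an active bond take $\hat N_B=c_j\hat W_j+c_{j+1}\hat W_{j+1}$. Idle links enter only through their conserved $\hat\tau^x$, so different block Hamiltonians commute. The eigenvalues of $\hat W_j$ are $g_j^{\rm tar}+2y_j$ with $y_j\in\{0,\pm1\}$, and those of $\hat G_j$ are $g_j^{\rm tar}(1-2y_j^2)$. The nine numbers $y+3y'$ are distinct. Hence $\hat W_j$ and $\hat G_j$ are both functions of $\hat N_B$, with $R=9$.

The preceding proof applies with $\hat Q_\nu=\hat P_\nu^B$ throughout. We take $\alpha=8\Lambda/V$ inside a slot, because the ideal hopping does not commute with $\hat W_j$, and $\alpha=2^{-n}$ at its ends. Equation (10) therefore holds for both $\hat G_j$ and $\hat W_j$, with $\lambda$ replaced by $\Lambda$ and $\Gamma$ computed for the operator in question.

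## IV. Stabilizing long-time dynamics

From now on, $C$ denotes constants that depend only on the local geometry, the charges, and the sequence.

### A. Emergent gauge theory

Theorem 1 is an operator bound. It therefore also covers the superpositions of sectors used in disorder-free localization [22]. We next identify the dynamics within the sectors.

Let $\hat u_B$ be the propagator of a block over one slot. Let $\hat u_B^{\rm Z}$ be the propagator obtained on replacing $\hat K_B$ by $\sum_\nu\hat P_\nu\hat K_B\hat P_\nu$. By local compliance, this projection equals $\sum_{\mathbf g}\hat{\mathcal P}_{\mathbf g}\hat K_B\hat{\mathcal P}_{\mathbf g}$.

**Theorem 2.** *Under the assumptions of Theorem 1, there is a product unitary $\hat Y=\prod_x\hat Y_x$ with $\|\hat Y_x-1\|\le C\lambda/V$, and there are exactly gauge-invariant block unitaries $\hat v_B$, such that*

$$\|\hat Y^\dagger\hat u_B\hat Y-\hat v_B\|\le2R\eta,\qquad\|\hat v_B-\hat u_B^{\rm Z}\|\le C\Big[\frac{\lambda\Lambda T}V+(1+\lambda T)\eta\Big].\tag{24}$$

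*If $\hat{\mathcal V}$ is the circuit of the $\hat v_B$ over $m$ slots, every local observable satisfies*

$$\big\|\hat{\mathcal U}^\dagger(mT)\hat O\,\hat{\mathcal U}(mT)-\hat Y\hat{\mathcal V}^\dagger\hat O\hat{\mathcal V}\hat Y^\dagger\big\|\le C_O\big(\lambda/V+m^{d+1}\eta\big),\tag{25}$$

*with $C_O$ independent of the volume.*

*Proof.* Along the path $\hat k_x^0+\sigma\lambda\hat k_x^1$, $0\le\sigma\le1$, integrate $\partial_\sigma\hat Y_x=\sum_\nu(\partial_\sigma\Pi_\nu)\Pi_\nu\hat Y_x$ from the identity. The generator is anti-Hermitian, with norm at most $8R\lambda\|\hat k_x^1\|/V$. Equations (15) and (19) give $\hat Y\hat P_\nu^B\hat Y^\dagger=\Pi_\nu^B(\hat k_B)$.

Restrict $\hat Y$ to one block, and let $\hat u'(s)=\hat Y^\dagger\hat u_B(s)\hat Y$. The estimates in the proof of Theorem 1, applied to a single projector, give

$$\|[\hat u'(T),\hat P_\nu]\|\le\eta,\qquad\|[\hat u'(s),\hat P_\nu]\|\le24\lambda/V+\eta.\tag{26}$$

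Thus $\sum_\nu\hat P_\nu\hat u'(T)\hat P_\nu$ is within $R\eta$ of the unitary $\hat u'(T)$, and its singular values are within $R\eta$ of one. Its blockwise unitary polar factor $\hat v_B$ satisfies the first bound in Eq. (24). It is gauge invariant by Eq. (6).

The generator of $\hat u'$ is $V\hat N+\hat K'$, where $\hat K'=\hat Y^\dagger(V\hat N+\hat K)\hat Y-V\hat N$. We have $\|\hat P_\nu\hat K'(1-\hat P_\nu)\|\le C\lambda$. Moreover,

$$\hat P_\nu(\hat K'-\hat K)\hat P_\nu=\hat P_\nu\big[V(\hat Y^\dagger-1)(\hat N-\nu)(\hat Y-1)+\hat Y^\dagger\hat K\hat Y-\hat K\big]\hat P_\nu$$

has norm at most $C\lambda\Lambda/V$. Together with Eq. (26), these estimates bound the derivative of $\hat P_\nu\hat u_B^{\rm Z}(s)^\dagger\hat u'(s)\hat P_\nu$ by $C\lambda(\Lambda/V+\eta)$. Integration gives the second bound in Eq. (24).

Finally, the backward light cone of $\hat O$ contains $O(m^{d+1})$ gates. Replacing them one at a time, and then removing the dressing of $\hat O$, proves Eq. (25). ∎

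Apart from the gauge transformation $e^{-iVt\hat H_G}$, the gates $\hat u_B^{\rm Z}$ are generated by a gauge-invariant Hamiltonian whose cycle average is the Zeno Hamiltonian

$$\hat H_{\rm QZE}=\hat H_0+\lambda\sum_{\mathbf g}\hat{\mathcal P}_{\mathbf g}\hat H_1\hat{\mathcal P}_{\mathbf g}.$$

The simulator thus runs a product formula for $\hat H_{\rm QZE}$ at full speed. Pulsing introduces an ordinary, gauge-invariant Trotter error, controlled by $\Lambda T$ [23]. At a fixed step, the lifetime is quasi-exponential in $V$. With $\Lambda T=(\Lambda/V)^b$ and $0<b<1$, the step vanishes while the lifetime still grows as $\exp[c(V/\Lambda)^{1-b}/\ln(V/\Lambda)]$.

### B. Protection for all times

The plateau can be made permanent without increasing any amplitude. In slot $m=1,2,\ldots$, use

$$n_m=n+\lceil2\log_2m\rceil,\qquad T_m=\max\{T,\ 256Rn_m\ln(4en_m)/V\},$$

and keep the pulse area equal to $MT$. If the ideal single-cell terms are included in the $\hat h_B$, the ideal gates are independent of $T_m$ up to gauge transformations.

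In the proof of Theorem 1, slot $m$ now contributes at most $4\Gamma(1+\lambda T_m)2^{-n_m}$. We have $2^{-n_m}\le2^{-n}/m^2$ and $T_m/T\le(n_m/n)^2\le(2+2\log_2m)^2$. The contributions are therefore summable, and

$$\sup_{t>0}\varepsilon(t)\le\Gamma^2\big(32\lambda/V+C\eta\big)^2\tag{27}$$

in every volume. The price is that $m$ slots take a time $O(m\ln m\ln\ln m)$.

### C. Errors that cannot be switched off

Add to Eq. (7) a static error $\lambda'\sum_X\hat r_X$, with $\|\hat r_X\|\le1$ and $\lambda'\le\lambda$. Let $\ell$ bound the diameters of the sets $X$ and of the blocks, as well as the distance from $j$ to any cell of $\hat G_j$.

**Theorem 3.** *Fix an integer $p\ge1$. Choose a periodic sequence compliant on all balls of radius $(2p+1)\ell$ about vertices, and let $R$ in Eqs. (8) and (9) count the levels on such a ball. There is a volume-independent $C_p$ such that, for $V\ge C_p\Lambda$ and $n\ge1$,*

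$$\big\|\hat{\mathcal U}^\dagger(t)\hat G_j\hat{\mathcal U}(t)-\hat G_j\big\|\le C_p\Big[\frac\lambda V+\frac{\eta t}T+\Lambda t\Big(\frac{\lambda'}V\Big)^p\Big].\tag{28}$$

*Proof.* The coloring of Sec. III A supplies the sequence. Let $\Omega$ be the ball about $j$, and let $\hat K(z)$ collect all terms inside $\Omega$ other than the protection. Apply the lemma on $\Omega$ and set $\tilde G_j=\sum_\nu g_j^\Omega(\nu)\tilde P_\nu$. The dressing, drift, and jumps are bounded as in Theorem 1, up to constants. For the jumps, we use the projectors of the static part of $\hat K$ as $\hat Q_\nu$.

It remains to bound the commutator of $\tilde G_j$ with the terms crossing the boundary of $\Omega$. Their total norm is $O(\Lambda)$, and they act only at distances greater than $2p\ell$ from $j$.

Give each $\hat r_X$ inside $\Omega$ its own complex amplitude $\zeta_X$. The recursion (18) makes $\tilde G_j$ bounded and holomorphic for $|\zeta_X|\le V/C$, where $C$ may depend on $p$. A Taylor coefficient of total degree $m<p$ involves at most $m$ of these amplitudes, and can be computed with all others set to zero.

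Consider the cells connected to the support of $\hat G_j$ through blocks and those $m$ terms. A connecting path needs at most $m+1$ blocks, so these cells lie within distance $(2m+2)\ell\le2p\ell$ of $j$. They are decoupled from the rest of $\Omega$. By part (ii) of the lemma and Eq. (16), the coefficient acts only on them. It therefore commutes with the boundary terms.

At $\zeta_X=\lambda'$, Cauchy's estimate bounds the remaining Taylor terms by $O[(\lambda'/V)^p]$. This gives the last term of Eq. (28). ∎

Imperfect switching thus enters only through a freely chosen power of the residual error. If multisite errors are not switched at all, this yields a lifetime of any fixed power of $V$, of the kind expected from nonresonant perturbation theory [13,14]. We do not claim a quasi-exponential lifetime in that case.

### D. Limits on the lifetime

No other envelope improves the exponent of Theorem 1 by more than logarithmic factors, given that pulsed errors may vary between slots.

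**Proposition.** *Take the QLM with $\hat H_0=0$, and suppose $\omega_0=V|c_j|\ge\max(\lambda,1/T)$. Let $f\ge0$ be any envelope on $[0,T]$, with area $F>0$. Put*

$$\beta=\tfrac12(2e\omega_0/\lambda)^{-2e\omega_0T},\qquad y=\min(\beta,\lambda F).$$

*There are a static error $\omega\hat n_j$ and pulsed errors $\xi_m\hat\sigma_j^++\mathrm{H.c.}$, with $|\omega|,|\xi_m|\le\lambda$, that change $g_j$ in an initial basis state with probability at least $1/2$ within $1+2/(y\beta)$ slots.*

*Proof.* The function $\phi(E)=F^{-1}\int_0^Tf(s)\cos(Es)\,ds$ obeys $\phi(0)=1$ and $|\phi^{(q)}|\le T^q$. Interpolate it at $q=\lfloor2e\omega_0T\rfloor+1$ equally spaced nodes spanning $[\omega_0-\lambda,\omega_0]$. At $E=0$, the interpolation error is at most $(\omega_0T)^q/q!\le1/2$. The absolute values of the Lagrange weights there sum to at most

$$\frac{[2\omega_0(q-1)/\lambda]^{q-1}}{(q-1)!}\le(2e\omega_0/\lambda)^{q-1}.$$

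Hence $|\phi|\ge\beta$ at some node. Choose $\omega$ so that the splitting of spin $j$ equals that node, and take $|\xi_m|=y/F$.

The first Dyson term and its remainder bound the flip amplitude in one slot by $\sin\theta\ge y\beta-y^2/2\ge y\beta/2$, where $0<\theta\le\pi/2$. In the Euler decomposition of the slot propagators, choose the phases of the $\xi_m$ to cancel the intervening $z$ rotations. The flip probability after $m$ slots is then $\sin^2m\theta$. The first $m$ with $m\theta\ge\pi/4$ proves the claim. ∎

For bounded sequences and fixed $\lambda$, $T$, and $F$, the worst-case lifetime is thus at most $\exp[O(VT\ln(V/\lambda))]$.

## V. Experimental applications

The switching assumption fits the Bose–Hubbard simulator of Ref. [2]. Its only intersite term is the tunneling $J_{\rm BH}$, which produces both the desired coupling and the errors. Raising alternate pairs of barriers leaves triple wells consisting of a matter site, a link, and a matter site. We assume that the raised barriers block tunneling completely, and we pulse the tunneling inside the triple wells as $J_{\rm BH}f(s)$.

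Let $U$ be the on-site interaction. Choose the staggering $U/2+\mu$ and the tilt $U/6$ per site, and set $V=U/3$. Up to a multiple of the conserved boson number, a triple well with occupations $(a,b,c)$ has on-site energy $VN-\mu b$, where

$$N=\tfrac32\big[a(a-1)+b(b-2)+c(c-1)\big]+\tfrac12(c-a).$$

In the target sector, links hold zero or two bosons, and $n_j+(n_{j-1,j}+n_{j,j+1})/2=1$. A triple well is then either empty or in one of the bold configurations below.

| Configuration | **100** | **001** | 010 | **101, 020** | 110 | 011 | 200 | 002 |
|---|---|---|---|---|---|---|---|---|
| Boson number | 1 | 1 | 1 | 2 | 2 | 2 | 2 | 2 |
| $N$ | $-1/2$ | $1/2$ | $-3/2$ | $0$ | $-2$ | $-1$ | $2$ | $4$ |

At fixed boson number, distinct levels are separated by at least one. The only degeneracy is the gauge-invariant process $101\leftrightarrow020$. Reversing the tilt merely mirrors the table, so a bounded zigzag potential can replace the tilt.

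Apply the lemma in the one- and two-boson sectors, with $R=5$ and $\Lambda=2|\mu|+8\sqrt2J_{\rm BH}\le V/8$. Since $-\mu b$ is diagonal, the reference projectors at the slot ends are undressed. As in Eq. (26), each gate leaks an amplitude of at most $3\eta'$ out of the target sector, where $\eta'=4(1+\Lambda T)2^{-n}$.

Only $O(m^2)$ gates influence a given vertex after $m$ slots. Applying just these gates to a target-sector state bounds the probability of a violation at that vertex by $Cm^4\eta'^2$. No truncation of the bosons is needed. The effective QLM coupling is of order $J_{\rm BH}^2/U$ [2], so a fixed Trotter step corresponds to $T\propto U/J_{\rm BH}^2$. With this choice, Gauss's law survives for

$$\exp\!\Big[c\,\frac{(U/J_{\rm BH})^2}{\ln(U/J_{\rm BH})}\Big]\tag{29}$$

steps, independently of the length of the chain.

Theorem 1 also applies to truncated non-Abelian theories in the dressed-site encoding [24]; see Ref. [25] for related protection schemes. Each link is split into two halves, and each vertex stores only the singlets of its matter and half-links. The remaining constraint is that the two halves of a link carry the same representation. Labeling representations by integers turns it into a difference of two single-cell operators, which has the form (1).

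## VI. Conclusion

Linear gauge protection does not need exponentially growing coefficients to reach quasi-exponential times. Once the couplings are pulsed, compliance on a single block is enough. A fixed periodic sequence then stabilizes every superselection sector in the thermodynamic limit, with a violation of order $\lambda^2/V^2$ and a lifetime $\exp[cVT/\ln(VT)]$.

The results are asymptotic. We have not optimized the constants, and Eq. (9) requires a large $VT$, so the performance at moderate protection strength remains to be established. It also remains open whether the logarithm can be removed, and whether non-Abelian generators can be protected equally well without the dressed-site encoding.

## References

[1] J. C. Halimeh and P. Hauke, arXiv:2204.13709.

[2] B. Yang *et al.*, Nature **587**, 392 (2020).

[3] J. C. Halimeh and P. Hauke, Phys. Rev. Lett. **125**, 030503 (2020).

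[4] J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang, and P. Hauke, PRX Quantum **2**, 040311 (2021).

[5] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[6] M. Van Damme, H. Lang, P. Hauke, and J. C. Halimeh, arXiv:2104.07040.

[7] W. De Roeck and V. Verreet, arXiv:1911.01998.

[8] M. Gallone, arXiv:2604.13781.

[9] H. Lamm, S. Lawrence, and Y. Yamauchi, arXiv:2005.12688.

[10] M. C. Tran, Y. Su, D. Carney, and J. M. Taylor, PRX Quantum **2**, 010323 (2021).

[11] V. Kasper, T. V. Zache, F. Jendrzejewski, M. Lewenstein, and E. Zohar, arXiv:2012.08620.

[12] Z. Fu, W. Zheng, R. Moessner, M. Bukov, and H. Zhao, arXiv:2604.11085.

[13] W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, Physica A **631**, 129245 (2023).

[14] B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

[15] E. Zohar, A. Farace, B. Reznik, and J. I. Cirac, Phys. Rev. Lett. **118**, 070501 (2017).

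[16] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[17] M. V. Berry, Proc. R. Soc. A **414**, 31 (1987); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993).

[18] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[19] A. Schmidhuber and S. Lloyd, arXiv:2605.22770.

[20] H. Takahasi and M. Mori, Publ. RIMS Kyoto Univ. **9**, 721 (1974).

[21] J. C. Halimeh, L. Homeier, C. Schweizer, M. Aidelsburger, P. Hauke, and F. Grusdt, arXiv:2108.02203.

[22] A. Smith, J. Knolle, D. L. Kovrizhin, and R. Moessner, Phys. Rev. Lett. **118**, 266601 (2017); M. Brenes, M. Dalmonte, M. Heyl, and A. Scardicchio, Phys. Rev. Lett. **120**, 030601 (2018).

[23] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[24] P. Silvi, E. Rico, T. Calarco, and S. Montangero, New J. Phys. **16**, 103015 (2014).

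[25] E. Mathew and I. Raychowdhury, Phys. Rev. D **106**, 054510 (2022).
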